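\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\pa}{\partial}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A Finite One-Loop Entanglement Entropy\\ for Closed Superstrings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The entanglement entropy of a half-space is expected to be finite in string theory. For closed superstrings, the orbifold method defines it by continuing the partition function on $\mathbb{C}/\mathbb{Z}_N$ away from odd integer $N$, but this continuation has been known only for the tachyonic terms. Here we construct it for the entire type II torus integrand. The result is an explicit convergent sum of $q$-series and Mordell integrals. It is holomorphic for $\Re N>0$, unique by Carlson's theorem, and modular invariant, and its first term gives the sum over particle species suggested by string field theory. We then show that the ten-dimensional one-loop entropy is an absolutely convergent modular integral, which needs neither an ultraviolet nor an infrared cutoff. Contrary to earlier expectations, the integrals for the R\'enyi entropies diverge at every real index other than one: terms which decay on every nontrivial orbifold combine into a new tachyon when $N<1$.
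\end{abstract}

\section{Introduction}

Does string theory make the entanglement entropy of a half-space finite? Balasubramanian and Parrikar \cite{BP} approached this question in open string field theory, assigning each string to the region that contains its center of mass. At zero coupling they obtained a sum over the particle excitations of the string, in which a bosonic degree of freedom of mass $M$ contributes
\begin{equation}\label{scalar}
\frac{A_\perp}{6}\int_{\epsilon^2}^\infty\frac{ds}{2s}\,\frac{e^{-sM^2}}{(4\pi s)^{(D-2)/2}} ,
\end{equation}
with $A_\perp$ the area of the cut. Once the tachyons of the bosonic string are set aside, the sum diverges only logarithmically. They suggested that a complete superstring theory may have a finite entropy, and left open how closed strings would regulate it.

Supersymmetry alone is not enough. A fermionic degree of freedom contributes half of \eqref{scalar}, with the same sign \cite{Kabat}. Let $\tau=\tau_1+i\tau_2$ and $q=e^{2\pi i\tau}$. The bosons and the fermions of the type II string are each counted by the level-matched part of $2|R|^2$, where
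\[
R=\frac{\theta_2^4}{2\eta^{12}}=8+128\,q+\cdots .
\]
With $s=\pi\alpha'\tau_2$ and $d^2\tau=d\tau_1d\tau_2$, the sum over species is therefore
\begin{equation}\label{species}
S_{\rm species}=\cA\int_{|\tau_1|\le 1/2}\frac{d^2\tau}{\tau_2^5}\;\frac12|R|^2,\qquad \cA=\frac{A_\perp}{2(4\pi^2\alpha')^4}.
\end{equation}
This diverges as $\tau_2\to0$. The integrand is not modular invariant, so there is no justification for restricting it to the fundamental domain $\cF$.

A modular invariant definition is offered by the conical method \cite{SU}, applied to the exact string backgrounds $\mathbb{R}^8\times\mathbb{C}/\mathbb{Z}_N$ with $N$ odd \cite{Dab94,LS}. The torus amplitude on such a cone is formally $\log\mathrm{Tr}\,\rho^{\cN}$ with $\cN=1/N$. It is given by \cite{Dab94,Dab22}
\begin{equation}\label{Z}
Z(N)=\cA\int_{\cF}\frac{d^2\tau}{\tau_2^5}\,\Phi_N(\tau),\qquad
\Phi_N(\tau)=\frac1N\sum_{k,l \bmod N}\Big|G\Big(\frac{k\tau+l}{N}\Big)\Big|^2,
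\end{equation}
where $G(z)=\theta_1(z)^4/(\eta^9\,\theta_1(2z))$. Since $\Phi_1=0$, the entropy $\pa_N(NZ)$ at $N=1$ is $Z'(1)$. For $N\geq3$ the integral diverges because of twisted-sector tachyons, so it is the integrand that has to be continued in $N$.

Witten \cite{Witten} carried out this continuation for open strings. He found no tachyon for $\Re\cN>1$, and posed the closed-string problem. Dabholkar \cite{Dab22} proposed a Newton series for the closed-string entropy, leaving its convergence open. Dabholkar and Moitra \cite{DM1,DM2} continued the tachyonic terms of \eqref{Z} and showed that they do not grow when $0<N\le1$. This is the closest earlier result to ours. Their argument for finiteness assumes that the remaining terms, for which no continuation was available, develop no new tachyon in that range. Other approaches have given ultraviolet-finite expressions for related quantities: a twisted conical entropy \cite{He}, a replica calculation in closed string field theory \cite{Naseer}, and the edge-mode partition function of the bosonic string \cite{DHM}. None of them supplies the continuation of \eqref{Z}.

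In this paper we find the full continuation and determine its infrared behavior. There are three results.
\begin{enumerate}
\item For each $\tau$ there is exactly one function $\Phi(\tau,N)$ which is holomorphic for $\Re N>0$, polynomially bounded for $\Re N\ge1$, and equal to $\Phi_N(\tau)$ at all odd positive $N$. It is given by \eqref{main} below, and $\tau_2^{-3}\Phi$ is modular invariant.
\item Uniformly on $\cF$,
\begin{equation}\label{res2}
\pa_N\Phi(\tau,1)=8\pi\tau_2-36\sqrt{2\tau_2}+32+O(\tau_2^{-1/2}).
\end{equation}
Hence the one-loop entropy
\begin{equation}\label{S}
S=\cA\int_{\cF}\frac{d^2\tau}{\tau_2^5}\,\pa_N\Phi(\tau,1)
\end{equation}
converges absolutely.
\item For fixed real $N\ne1$ and $\tau_2\to\infty$,
\begin{equation}\label{res3}
\Phi(\tau,N)\sim
\begin{cases}
2\,e^{2\pi\tau_2(1-1/N)}, & N>1,\\[4pt]
-\tan\big(\tfrac{\pi N}{2}\big)\sqrt{\tfrac{N}{2\tau_2}}\;e^{2\pi\tau_2(1-N)}, & 0<N<1.
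\end{cases}
\end{equation}
\end{enumerate}
Thus the conclusion of \cite{DM1} about the entropy is correct, although the assumption behind it is false. The first term of $\pa_N\Phi$ is exactly the integrand $\frac12|R|^2$ of \eqref{species}, and the other terms complete it to a modular invariant. Our definition of the entropy is the orbifold one throughout; we do not derive it from the subregion construction of \cite{BP}.

Section~\ref{cont} constructs $\Phi(\tau,N)$. Section~\ref{IR} studies its behavior at large $\tau_2$ and derives \eqref{res2} and \eqref{res3}. Section~\ref{disc} describes what remains open, and Appendix~\ref{app} collects the properties of $G$ that we use.

\section{Analytic Continuation of the Torus Integrand}\label{cont}

We write $q^\alpha=e^{2\pi i\alpha\tau}$ and $a=2\pi\tau_2$. Besides $R$, we need
\[
B=\frac{\theta_3^4+\theta_4^4}{2\eta^{12}}=q^{-1/2}(1+36\,q+\cdots).
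\]
For integers $r,s$, define the symmetric function
\[
g(r,s)=\begin{cases}B, & r \text{ and } s\text{ both odd},\\ (-1)^{r+s}R, &\text{otherwise},\end{cases}
\]
which depends only on their parities. For $|\Im z|<\tau_2/2$ we have the expansion (see Appendix~\ref{app})
\begin{equation}\label{Gexp}
G(z)=\frac R2\tan\pi z-2\sum_{r,s\ge1}g(r,s)\,q^{rs/2}\sin2\pi rz .
\end{equation}
Products of its coefficients will appear in the combination
\[
\Gamma_{nb}(r,s)=g(r+n,s)\,\overline{g(r,s+b)}.
\]

\subsection{The sum over sectors}

In this subsection and the next, $N$ is an odd positive integer. Put $z=(k\tau+l)/N$ in \eqref{Gexp}, with $|k|\le(N-1)/2$, and expand the tangent in a geometric series when $k\neq0$. Label each term by its Fourier mode $\rho=\pm r$ and by $\sigma=2k\pm Ns$, where $s=0$ for the terms from the tangent. Then $G=G_0+G_+$, with
\[
G_0=\begin{cases}\frac i2R\,\sgn k, & k\ne0,\\[2pt] \frac12R\tan\frac{\pi l}{N}, & k=0,\end{cases}
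\qquad
G_+=i\!\!\sum_{\substack{\rho\sigma>0\\ \sigma\equiv2k\ (\mathrm{mod}\ N)}}\!\!\sgn(\rho)\,g(\rho,\sigma)\,e^{2\pi i\rho l/N}q^{\rho\sigma/2N}.
\]
The series converges absolutely. We evaluate the three parts of $|G_0+G_+|^2$ in turn.

First, $\sum_{l}\tan^2(\pi l/N)=N(N-1)$ gives
\begin{equation}\label{G00}
\frac1N\sum_{k,l}|G_0|^2=\frac12|R|^2(N-1).
\end{equation}

For the cross term, let $\chi$ be the odd $N$-periodic function on the integers with $\chi(s)=(-1)^s$ for $0<s<N$. Then
\[
\sgn k=\chi(2k),\qquad \tan\frac{\pi l}{N}=i\sum_{s=1}^{N-1}\chi(s)\,e^{2\pi isl/N}.
\]
When $k\ne0$, the sum over $l$ makes $\rho$ a multiple of $N$ and leaves a factor $\chi(\sigma)$. When $k=0$, it is $\sigma$ that is a multiple of $N$, and the sum over $l$ produces $\chi(\rho)$. The two contributions are equal because $g$ is symmetric, and their total is
\[
\frac1N\sum_{k,l}G_+\overline{G_0}=2\bar R\sum_{n,s\ge1}\chi(s)\,g(n,s)\,q^{ns/2}.
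\]
Let $H$ be the step function with $H(0)=\frac12$. For $s\geq1$ we have
\[
\chi(s)=(-1)^s\Big[1+2\sum_{b\ge1}(-1)^bH(s-Nb)\Big].
\]
Inserting this and adding the complex conjugate gives
\begin{equation}\label{cross}
\begin{split}
\frac2N\Re\sum_{k,l}G_+\overline{G_0}=W(\tau)&+4\sum_{n,b,s\ge1}H(s-Nb)\,\Gamma_{nb}(0,s)\,q^{ns/2}\\
&+4\sum_{n,b,r\ge1}H(r-Nn)\,\Gamma_{nb}(r,0)\,\bar q^{\,br/2},
\end{split}
\end{equation}
where the first term is independent of $N$:
\[
W(\tau)=4\Re\Big[\bar R\sum_{n,s\ge1}(-1)^sg(n,s)\,q^{ns/2}\Big].
\]

Finally,
\begin{equation}\label{G++}
\frac1N\sum_{k,l}|G_+|^2=\sum\sgn(\rho\rho')\,g(\rho,\sigma)\,\overline{g(\rho',\sigma')}\;q^{\rho\sigma/2N}\,\bar q^{\,\rho'\sigma'/2N}.
\end{equation}
The sum runs over integers with $\rho\sigma>0$, $\rho'\sigma'>0$, $\rho-\rho'=Nn$ and $\sigma-\sigma'=Nb$, for arbitrary $n,b\in\mathbb Z$. It is invariant under reversing all four signs, and under the exchange $(\rho,\rho')\leftrightarrow(\sigma,\sigma')$.

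Consider the terms with $nb\le0$. For these $\rho$ and $\rho'$ have the same sign, since opposite signs would force $nb>0$. By the two symmetries we may take all four integers positive and $n\ge0\ge b$. Set $\rho'=r$ and $\sigma=s$, and rename $-b$ as $b$. These terms then add up to
\begin{equation}\label{P}
P(\tau,N)=\sum_{n,b\ge0}\;\sum_{r,s\ge1}w_{nb}\,\Gamma_{nb}(r,s)\,q^{ns/2}\,\bar q^{\,br/2}\,e^{-ars/N},
\end{equation}
with $w_{00}=2$ and $w_{nb}=4$ otherwise. Here $N$ appears only in the last factor, so $P$ can be continued as it stands.

\subsection{Mordell integrals}

It remains to treat the terms of \eqref{G++} with $nb>0$, together with the two sums in \eqref{cross}. In both, $N$ enters the range of summation. Take $n,b\ge1$, which gives an overall factor of $2$, and put $\rho'=-r$, $\sigma=s$ with $r,s\in\mathbb Z$. Define
\begin{equation}\label{E}
m=nb,\qquad p=ns-br,\qquad t=ns+br,\qquad E=\frac t2-\frac{rs}{N}=\frac t2-\frac{t^2-p^2}{4Nm}.
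\end{equation}
Then $\rho\sigma/N=E+p/2$ and $\rho'\sigma'/N=E-p/2$. The summand of \eqref{G++} is therefore
\[
\sgn(\rho\rho')\,\Gamma_{nb}(r,s)\,e^{i\pi p\tau_1}e^{-aE},
\]
and the positivity conditions become $E>|p|/2$. Now
\[
E-\frac{|p|}2=\frac{(t-t_-)(t_+-t)}{4Nm},\qquad t_-=|p|,\quad t_+=2Nm-|p|,
\]
so $t$ lies strictly between $t_-$ and $t_+$. The numbers $ns$ and $br$ are $(t\pm|p|)/2$ in some order. If $t_-<t<t_+$, both lie in $(0,Nm)$, and $\rho\rho'=-r(Nn-r)$ is negative. If $t_+<t<t_-$, both lie outside $[0,Nm]$, and $\rho\rho'$ is positive.

The sums in \eqref{cross} supply the endpoints of these intervals. They consist of the points with $t=t_-$, with total weight $4H(|p|-Nm)$. Because $N$ is odd, the reflection
\begin{equation}\label{refl}
(n,b;r,s)\longmapsto(b,n;\,Nb-s,\,Nn-r)
\end{equation}
preserves $\Gamma$. It also preserves $p$ and $E$, and it sends $t$ to $2Nm-t$. We use it to move half of the endpoint weight to $t=t_+$. All the remaining terms then combine into
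\begin{equation}\label{finite}
2\sum_{n,b\ge1}\sum_{p\in\mathbb Z}e^{i\pi p\tau_1}\sum_{ns-br=p}\big(\mathbf 1_{t\ge t_+}-\mathbf 1_{t>t_-}\big)\,\Gamma_{nb}(r,s)\,e^{-aE}.
\end{equation}

The inner sum is finite and has a quadratic exponent, so it can be written in terms of the integrals studied by Mordell \cite{Mordell}. Let
\[
K_{nbp}(t)=\frac{\pi}{4m}\sum_{(r,s)}\Gamma_{nb}(r,s)\,\cot\frac{\pi(t-ns-br)}{4m}.
\]
Here $t$ is a complex variable, and $(r,s)$ runs over the solutions of $ns-br=p$ modulo the shift $(r,s)\to(r+2n,s+2b)$. There are at most $2\gcd(n,b)$ of them. The function $K_{nbp}$ does not depend on $N$, and it has a simple pole of residue $\Gamma_{nb}(r,s)$ at each $t=ns+br$. Define
\begin{equation}\label{M}
M_{nbp}(N)=\frac1{2\pi i}\int_{|p|+\frac12-i\infty}^{|p|+\frac12+i\infty}dt\;K_{nbp}(t)\,\exp\Big[-a\Big(\frac t2-\frac{t^2-p^2}{4Nm}\Big)\Big].
\end{equation}
By the residue theorem, the inner sum in \eqref{finite} equals $M_{nbp}$ minus the same integral taken along $\Re t=t_+-\frac12$. The reflection \eqref{refl} implies $K_{nbp}(2Nm-t)=-K_{bnp}(t)$, so this second integral is $-M_{bnp}$. The inner sum is thus $M_{nbp}+M_{bnp}$, and $N$ no longer appears in any range of summation or integration.

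Collecting \eqref{G00}, \eqref{cross}, \eqref{P} and \eqref{finite}, we arrive at
\begin{equation}\label{main}
\boxed{\;\Phi(\tau,N)=\frac12|R|^2(N-1)+W(\tau)+P(\tau,N)+4\sum_{n,b\ge1}\sum_{p\in\mathbb Z}e^{i\pi p\tau_1}M_{nbp}(N).\;}
\end{equation}
The last step rearranged the sum over $n$ and $b$, which is justified by the absolute convergence that we prove next.

\subsection{Convergence and uniqueness}\label{conv}

Now let $N$ be complex, and put $N_1=\Re N>0$ and $\nu=\Re(1/N)=N_1/|N|^2$. Note that $\nu N_1\le1$. The integrand of \eqref{M} decays as a Gaussian, so each $M_{nbp}$ is holomorphic in $N$.

To bound it, we move the contour close to the saddle point. Fix $0<\delta\le\frac14\min(1,N_1)$, and choose $t_0\in[N_1m-2\delta,\,N_1m]$ at distance at least $\delta$ from the integers. In particular $t_0\ge N_1m/2$. Then
\begin{equation}\label{shift}
M_{nbp}=I_{nbp}-\sum_{|p|<t<t_0}\Gamma_{nb}\,e^{-aE}+\sum_{t_0<t\le|p|}\Gamma_{nb}\,e^{-aE},
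\end{equation}
where $I_{nbp}$ is the integral along $\Re t=t_0$, and the sums run over the poles that were crossed.

Let $\Gamma_{\max}$ be the largest $|\Gamma_{nb}|$ occurring in $K_{nbp}$. On the new contour, $|\cot x|\le1+|\sin\Re x|^{-1}$ gives $|K_{nbp}|\le4\sqrt m\,\Gamma_{\max}/\delta$. Completing the square with $t=t_0+iu$ gives, for a real constant $u_0$,
\[
\Re E=E_*-\frac{(N_1m-t_0)^2}{4N_1m}+\frac{\nu(u-u_0)^2}{4m},\qquad E_*=\frac{N_1m}{4}+\frac{\nu p^2}{4m}.
\]
Therefore
\begin{equation}\label{boundI}
|I_{nbp}|\le\frac{3m\,\Gamma_{\max}}{\delta\sqrt{a\nu}}\;e^{-a(E_*-\delta^2/N_1)}.
\end{equation}
In the first sum of \eqref{shift} we have $r,s\ge1$ and $rs\le t^2/4m\le N_1t/4$. In the second we have $rs\le0$. Hence
\begin{align}
|p|<t<t_0:&\qquad \Re E\ge \frac t4=\frac{ns+br}{4},\label{bounda}\\
t_0<t\le|p|:&\qquad \Re E=\frac t2+\nu|rs|,\quad\text{with } t>\frac{N_1m}{2}.\label{boundb}
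\end{align}

All of these bounds are summable. This is immediate for \eqref{boundI} and \eqref{bounda}. In \eqref{boundb}, the terms with $rs\ne0$ have $\Re E\ge N_1m/4+\nu|rs|$. Those with $rs=0$ have $t=ns$ or $t=br$, and $\Re E\ge N_1m/8+t/4$. These sums and the series $P$ are controlled by
\[
\sum_{r,s\ge1}e^{-a\nu rs}\le\frac{4}{(a\nu)^2}.
\]
Thus \eqref{main} converges absolutely, and locally uniformly in $(\tau,N)$. It is holomorphic for $\Re N>0$, and it is $O(|N|^4)$ in every half-plane $\Re N\ge N_0>0$.

By Carlson's theorem \cite{Boas}, a function which is holomorphic and polynomially bounded for $\Re N\ge1$, and which vanishes at all odd positive integers, vanishes identically. So \eqref{main} is the only continuation of this kind. At odd $N$, the function $\tau_2^{-3}\Phi$ is modular invariant, because $G$ has weight $-3$ and the modular group permutes the $N$-torsion points. Apply Carlson's theorem to the difference of its values at $\tau$ and at a modular image of $\tau$. This shows that it is invariant for all $\Re N>0$, and completes the proof of the first result.

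The growth bound also settles the convergence of the Newton series of \cite{Dab22}. Put $f(x)=\Phi(\tau,2x+1)$. By Hermite's remainder formula, the error after $n\ge6$ terms of the Newton series of $f$ is, up to sign,
\[
\frac1{2\pi i}\int_{\Re w=-1/4}\frac{x(x-1)\cdots(x-n+1)}{w(w-1)\cdots(w-n+1)}\,\frac{f(w)\,dw}{w-x}.
\]
For $|x|\le\frac18$ the first ratio is $O\big(n^{-1/8}(1+|w|)^{-6}\big)$, so the error tends to zero uniformly. Differentiating at $x=0$ gives, at every $\tau$, the convergent series
\[
\pa_N\Phi(\tau,1)=-\frac12\sum_{r\ge1}\frac1r\sum_{s=0}^r(-1)^s\binom rs\,\Phi_{2s+1}(\tau).
\]

\section{Entanglement Entropy and the Infrared}\label{IR}

By modular invariance we may restrict to $\tau\in\cF$, where $a\ge\pi\sqrt3$. The integrand is continuous there, so a divergence can only come from $\tau_2\to\infty$.

\subsection{The light terms}\label{light}

Let $j\in\{0,1,2\}$ be the number of factors $B$ or $\bar B$ in $\Gamma_{nb}(r,s)$, so that $\Gamma_{nb}=O(e^{ja/2})$. Checking parities shows that
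\begin{itemize}
\item $j=2$ exactly when $n,b$ are even and $r,s$ are odd;
\item if $j=1$, then $p$ and $t$ are odd.
\end{itemize}
We split each kernel $K_{nbp}$ according to $j$. The bounds of Section~\ref{conv} hold for each part separately, and a contribution decays if its exponent exceeds $j/2$.

Set aside three pieces of \eqref{main}: the term $n=b=0$, $r=s=1$ of $P$; the $j=2$ part of $M_{220}$; and the two integrals $M_{1,1,\pm1}$. For everything else, the exponents at $N=1$ have the following lower bounds.
\begin{center}
\begin{tabular}{l|l|ccc}
contribution & exponent & $j=0$ & $j=1$ & $j=2$\\ \hline
terms of $P$ & $t/2+\nu rs$ & $1$ & $3/2$ & $2$\\
integrals \eqref{boundI} & $E_*$ & $1/4$ & $5/8$ & $2$\\
residues \eqref{bounda} & $t/4$ & $1/2$ & $3/4$ & $3/2$\\
residues \eqref{boundb} & $t/2+\nu|rs|$ & $1/2$ & $3/2$ & $2$
\end{tabular}
\end{center}
The first row follows directly from the parity rules. In the second row, $j=1$ requires $p$ odd with $(m,|p|)\neq(1,1)$, and the minimum occurs at $m=2$, $|p|=1$. For $j=2$, either $m\ge8$, or $m=4$ and $p$ is a nonzero multiple of $4$. In the third row, $j=1$ gives $t\ge3$, while $j=2$ gives $t\ge6$, because $t=4$ occurs only in $M_{220}$. In the last row, $j=2$ gives $t\ge2$ and $rs\ne0$. For $j=1$, the only point below $3/2$ has $t=|p|=1$, and then $t>t_0$ forces $m=1$, a case we have set aside.

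Every entry exceeds $j/2$ by at least $1/8$. Take $\delta=1/10$. On a sufficiently small disc around $N=1$, the gap remains at least $1/10$, even after subtracting the $\delta^2/N_1$ in \eqref{boundI}. The sum of all the bounds converges at $a=\pi\sqrt3$, uniformly on the disc, and each bound decreases from there at least as fast as $e^{-a/10}$. So these contributions total $O(e^{-a/10})$. By Cauchy's estimate, so does their $N$-derivative on a smaller disc.

We now evaluate the pieces set aside. The term from $P$ is $2|B|^2e^{-a/N}$. The $j=2$ part of $K_{220}$ is $-\frac\pi8|B|^2\tan\frac{\pi t}8$. With $t=4x$, the $j=2$ part of $4M_{220}$ is $-2|B|^2\mu$, where
\begin{equation}\label{mu}
\mu(a,N)=\frac1{2i}\int_{-i\infty}^{i\infty}dx\,\tan\frac{\pi x}2\;e^{-a(2x-x^2/N)} .
\end{equation}
For odd $N$, this reduces to the finite sum from which it came,
\begin{equation}\label{muodd}
\mu(a,N)=\sum_{x=1,3,\ldots,2N-1}e^{-a\,x(2N-x)/N}.
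\end{equation}
Define
\[
T(a,N)=2e^{a}\big(e^{-a/N}-\mu(a,N)\big),\qquad
U(\tau,N)=4e^{i\pi\tau_1}M_{1,1,1}+4e^{-i\pi\tau_1}M_{1,1,-1}.
\]
The two terms of $U$ are complex conjugates for real $N$, and
\[
K_{111}(t)=\frac\pi4\Big[B\bar R\,\cot\frac{\pi(t-1)}4+R\bar B\,\cot\frac{\pi(t-3)}4\Big].
\]
We have shown that, near $N=1$,
\begin{equation}\label{near1}
\Phi=\frac12|R|^2(N-1)+W+|B|^2e^{-a}\,T+U+O(e^{-a/10}),
\end{equation}
where $|B|^2e^{-a}=1+O(e^{-a})$. As a check, at $N=1$ we have $T=0$, while $W\to-32$ and $U=4\Re(q^{1/2}B\bar R)\to32$. This agrees with $\Phi_1=0$.

\subsection{Finiteness of the entropy}

The derivative of \eqref{near1} at $N=1$ can be expressed through
\[
J=\int_{-\infty}^\infty du\;u\coth\frac{\pi u}2\;e^{-au^2},\qquad
\tilde J=\int_{-\infty}^\infty du\;u\tanh\frac{\pi u}2\;e^{-au^2}.
\]
Differentiating \eqref{mu} inserts a factor $-ax^2$. We move the contour to $x=1+iu$, where $\tan\frac{\pi x}{2}=i\coth\frac{\pi u}2$ and $2x-x^2=1+u^2$. Half of the residue at $x=1$ gives $-ae^{-a}$, and the principal value gives $ae^{-a}J$. Hence
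\[
\pa_NT\big|_{N=1}=4a-2aJ .
\]
Differentiating $M_{1,1,1}$ inserts a factor $-a(t^2-1)/4$, which cancels the pole at $t=1$. On the line $t=1+2iu$ we have $E=\frac12+u^2$, and the kernel is odd in $u$. This gives
\[
\pa_NM_{1,1,1}\big|_{N=1}=-\frac a4\,e^{-a/2}\big(B\bar R\,J+R\bar B\,\tilde J\,\big).
\]
Using $R=8+O(q)$ and $q^{1/2}B=1+O(q)$, we obtain
\begin{equation}\label{dPhi}
\pa_N\Phi(\tau,1)=4a+32-18\,aJ-16\,a\tilde J\cos2\pi\tau_1+O(e^{-a/10}).
\end{equation}
At large $a$, $J=2/\sqrt{\pi a}+O(a^{-3/2})$ and $\tilde J=O(a^{-3/2})$. Substituting $a=2\pi\tau_2$ gives \eqref{res2}.

The integrand of \eqref{S} therefore falls off as $8\pi\tau_2^{-4}$, uniformly in $\tau_1$. The one-loop entropy is finite, and it equals $A_\perp/\alpha'^4$ times a pure number. The integral converges absolutely, so no prescription for the order of integration is needed.

The same formula covers compactification of $d$ directions of the cut on a torus. The integrand is multiplied by $\tau_2^{d/2}$ times the Narain lattice sum, which is independent of $N$ and tends to $1$ at large $\tau_2$. It then falls off as $\tau_2^{d/2-4}$. The entropy is finite with five or more noncompact dimensions, and has a logarithmic infrared divergence with four.

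\subsection{R\'enyi entropies}

Now fix a real $N\ne1$, so that $N_1=N$ and $\nu=1/N$, and put
\[
\kappa=\max(1-N,\;1-1/N)>0 .
\]
We claim that everything in \eqref{main} other than $|B|^2e^{-a}T$ grows at a rate strictly below $e^{\kappa a}$.

By the parity rules, all the residues in \eqref{shift} have $E\ge j/2$, and so do the terms of $P$ with $j\le1$. The integrals with $j\le1$ have $E_*\ge|p|/2\ge j/2$. Among the $j=2$ contributions not contained in $T$, the terms of $P$ have exponent at least $\min(3/N,\,1+1/N)>1/N$. The corresponding integrals have $E_*\ge\min(2N,\,N+1/N)>N$. Taking $\delta$ small enough, and summing as in Section~\ref{light}, proves the claim.

For $N>1$, the same bounds show that $e^a\mu$ stays bounded, so $T\sim2e^{a(1-1/N)}$. This is the leading twisted tachyon. For $0<N<1$, the contour in \eqref{mu} reaches the saddle $x=N$ without crossing a pole, and
\[
\mu=\frac{e^{-aN}}2\int_{-\infty}^\infty du\,\tan\frac{\pi(N+iu)}2\;e^{-au^2/N}
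\;\sim\;\frac12\tan\frac{\pi N}2\,\sqrt{\frac{\pi N}a}\;e^{-aN}.
\]
This proves \eqref{res3}. In particular, the integral for $\log\mathrm{Tr}\,\rho^{\cN}$ diverges at every real $\cN>1$.

Equation \eqref{muodd} explains why this tachyon was not seen before. For odd $N\ge3$, every term of $e^a\mu$ decays at least as fast as $e^{-a(1-1/N)}$. These terms therefore belong to the non-tachyonic remainder of \cite{DM1}. They cannot be discarded, because at $N=1$ they are what cancels the continued tachyon term $2e^{a(1-1/N)}$. The possibility that the remainder diverges for $N<1$, which was mentioned in \cite{DM1,DM2} and considered unlikely, is in fact realized.

One may then worry that \eqref{S} depends on differentiating under a divergent integral. We finish by showing that $S$ is also the derivative of a well-defined amplitude. Following the $i\varepsilon$ prescription of string theory \cite{Witteneps}, we integrate the growing terms along a vertical line in complex $\tau_2$:
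\[
Z_{\rm reg}(N)=\cA\int_{\cF}\frac{d^2\tau}{\tau_2^5}\big(\Phi-\mathbf 1_{\tau_2\ge1}\,T\big)+\cA\int_1^{1+i\infty}\frac{d\tau_2}{\tau_2^5}\,T(2\pi\tau_2,N).
\]
Let $N$ be real and close to $1$, and let $\Re a\ge\pi\sqrt3$. Differentiate \eqref{mu} and move the contour to $x=N\pm|a|^{-1}+iu$, with the upper sign for $N\ge1$ and the lower sign otherwise. On this contour,
\[
\Big|\tan\frac{\pi x}{2}\Big|\le C|a|,\qquad \big|e^{a(x-N)^2/N}\big|\le e^{(1+2|u|-u^2\Re a)/N}.
\]
The pole at $x=1$ is crossed only for $N\ge1$, and then contributes $O(|a|)$ to $\pa_NT$. Since $2x-x^2/N=N-(x-N)^2/N$, we conclude that
\begin{equation}\label{dT}
|\pa_NT|\le C|a|^2e^{\kappa\Re a},
\end{equation}
with $C$ independent of $N$.

For real $a$, we can likewise move the contours in $\pa_NU$ to $t=N+iu$, where
\[
E=\frac{N+N^{-1}}{4}+\frac{u^2}{4N}\ge\frac12+\frac{u^2}{4N}.
\]
This gives $\pa_NU=O(\sqrt a)$. By \eqref{near1} and \eqref{dT}, it follows that $\pa_N(\Phi-T)=O(\sqrt a)$ on $\cF$, uniformly in $N$.

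Both $\Phi$ and $T$ vanish at $N=1$. These bounds therefore show that $Z_{\rm reg}$ exists and, by dominated convergence, is continuously differentiable for real $N$ near $1$. At $N=1$ we have $\kappa=0$, so \eqref{dT} allows the vertical contour to be rotated back to the real axis. Hence
\[
Z_{\rm reg}(1)=0,\qquad Z_{\rm reg}'(1)=S .
\]

\section{Discussion}\label{disc}

We have continued the type II torus integrand on $\mathbb C/\mathbb Z_N$ to the half-plane $\Re N>0$, and shown that the resulting one-loop entropy is finite in ten dimensions. Within the orbifold method, this answers the question raised in \cite{BP} of how closed strings regulate the entropy. The sum over species survives as the first term of \eqref{main}. The remaining terms make the integrand modular invariant, which removes the ultraviolet region, and their exponential growth cancels in the first derivative at $N=1$.

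Several things are not settled here. We have not evaluated the number \eqref{S} or determined its sign; the expansion \eqref{dPhi} controls only the region of large $\tau_2$. Our analysis is confined to genus one, and to closed strings, so it says nothing about the $SO(32)$ cancellation proposed in \cite{BP}. It is natural to ask whether $P$ and the Mordell integrals account for the edge modes of \cite{BP,DHM}, but we have no derivation of this.

The divergence for $\cN>1$ also limits the interpretation of $S$. The R\'enyi entropies of a density matrix decrease with the index, so a finite von Neumann entropy would make all of them finite for $\cN>1$. The unregulated one-loop integrals thus cannot be the R\'enyi entropies of a state with entropy $S$. The new tachyon has $\alpha'M^2=-2(1-1/\cN)$, which at odd integer $\cN$ is also the mass of the leading tachyon of $\mathbb C/\mathbb Z_{\cN}$. This suggests an instability of strings on the branched cover itself, which an off-shell formulation may be able to test.

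\appendix
\section{Basic Properties of the Orbifold Integrand}\label{app}

Here we recall some standard facts about $G$ (see \cite{Witten,Dab22}) and derive \eqref{Gexp}. Our conventions are
\[
\theta_1(z+1)=-\theta_1(z),\qquad \theta_1(z+\tau)=-q^{-1/2}e^{-2\pi iz}\theta_1(z),\qquad \theta_1'(0)=2\pi\eta^3,
\]
\[
\theta_1(\tfrac12)=\theta_2,\qquad \theta_1(\tfrac\tau2)=iq^{-1/8}\theta_4,\qquad \theta_1(\tfrac{1+\tau}2)=q^{-1/8}\theta_3 .
\]
It follows that $G$ is an odd elliptic function, with a triple zero at the origin and simple poles at the three half-periods. Thus $G=-(2\pi)^3/\wp'$, which has modular weight $-3$. Its residues at $\frac12$, $\frac\tau2$ and $\frac{1+\tau}2$ are, respectively,
\[
c_1=-\frac{\theta_2^4}{4\pi\eta^{12}}=-\frac R{2\pi},\qquad c_2=-\frac{\theta_4^4}{4\pi\eta^{12}},\qquad c_3=\frac{\theta_3^4}{4\pi\eta^{12}},
\]
and $c_1+c_2+c_3=0$.

The function $\tilde G=G-\frac R2\tan\pi z$ is odd, has period $1$, and is holomorphic for $|\Im z|<\tau_2/2$. For $r\ge1$, we compute $\int_0^1\tilde G(x)\,e^{2\pi irx}dx$ by pushing the contour to $+i\infty$. The poles on the line $\Im z=s\tau_2/2$ contribute
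\[
2\pi i\,q^{rs/2}\times\begin{cases}c_2+(-1)^rc_3, & s\text{ odd},\\ (-1)^rc_1, & s\text{ even}.\end{cases}
\]
In every case this equals $-i\,g(r,s)\,q^{rs/2}$. Summing over $s\ge1$ gives the coefficient of $e^{-2\pi irz}$ in $\tilde G$, and oddness fixes the other coefficients. This proves \eqref{Gexp}.

\end{document}
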